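# Truncation in BD and quasistatic evolution for perfect plasticity with H¹ damage, including complete damage

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that quasistatic evolutions exist for small-strain perfect plasticity coupled with gradient damage in $W^{1,\gamma}$, for every $\gamma>1$ and in every dimension. This includes the three-dimensional $H^1$ model of Alessi, Marigo and Vidoli. The yield surface is a general convex one, and stiffness and strength may vanish at complete damage. The main tool is a truncation theorem for functions of bounded deformation. It gives lower semicontinuity of the plastic dissipation when the elastic strains converge only weakly, which answers a question of Crismale and Orlando.

## 1. Introduction and results

In the model of [AMV], the strain of a body $\Omega\subset\mathbb R^n$, $n\ge2$, splits as $Eu=e+p$. The elastic strain $e$ is a function and the plastic strain $p$ is a measure. A damage variable $\alpha$ decreases from $1$ (sound) to $0$ (broken). The energy contains $\int|\nabla\alpha|^\gamma$, with $\gamma=2$ in the mechanical literature. The yield surface depends on $\alpha$, so the plastic dissipation is
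$$\int H\Big(\alpha,\frac{dp}{d|p|}\Big)\,d|p| .$$
For $\gamma\le n$, this pairs a discontinuous, weakly converging coefficient with a weakly converging measure. Its lower semicontinuity has been the obstacle to an existence theory.

### Previously known results

* Crismale [C16] proved existence of evolutions for $\gamma>n$ and *incomplete* damage, meaning that stiffness and strength stay bounded away from zero.
* Crismale and Orlando [CO18] proved semicontinuity and existence for $\gamma=n$ and product integrands $V(\alpha)H_0(\xi)$. Their Example 3.7 shows that the method fails for $\gamma<n$.
* For $\gamma>1$ they proved semicontinuity when $H_0$ is the Euclidean norm, or a Schatten norm, and the elastic strains converge *strongly* [CO20]. Existence requires weakly converging elastic strains, and they left that case open.
* Damage in $H^1$ has been treated in antiplane shear [DOT], with a plastic strain gradient [C17], and when damage acts on a quadratic hardening term instead of the yield surface [C21].
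* For *complete* damage in elasticity, [BMR, M] construct evolutions of energies and stresses. The paper [HK] obtains displacements in a rate-dependent model with $\gamma>n$.

### New results

Let $\mathbb M$ be the space of symmetric $n\times n$ matrices. An *integrand* is a jointly lower semicontinuous function $H(x,a,\xi)\in[0,\infty]$ that is convex and positively one-homogeneous in $\xi\in\mathbb M$, with $H(x,a,0)=0$. We abbreviate $\int H(x,\alpha,\frac{dp}{d|p|})\,d|p|$ to $\int H(x,\alpha,p)$, and we set $0\cdot\infty=0$. Sobolev functions are identified with Borel precise representatives. By *capacity* we mean the Hausdorff content
$$c(U)=\inf\Big\{\sum_i r_i^{n-1}:\ U\subset\bigcup_i B(x_i,r_i)\Big\}.$$

Composition with a cut-off does not preserve $BD$. Our first theorem is a substitute for this operation.

**Theorem 1 (truncation).** There is $C=C(n)$ with the following property. Let $u\in BD(\mathbb R^n)$, let $U$ be a Borel set with $c(U)<\varepsilon$, and let $m\ge1$ be an integer. Then there are an open set $O\supset U$ with $c(O)<C^m\varepsilon$ and a function $v\in BD(\mathbb R^n)$ such that
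$$v=u\ \text{ a.e. on }O^c,\qquad Ev\llcorner O^c=Eu\llcorner O^c,$$
$$\|v\|_{L^1}\le C\|u\|_{L^1},\qquad |Ev|(O)\le \frac Cm\,|Eu|(\mathbb R^n\setminus U).$$

**Theorem 2 (semicontinuity).** Let $\Omega$ be open and let $H$ be an integrand on $\Omega\times\mathbb R^\ell\times\mathbb M$. Suppose that $u_k\overset*\rightharpoonup u$ in $BD(\Omega)$, that $e_k\rightharpoonup e$ in $L^1(\Omega;\mathbb M)$, and that $\alpha_k\rightharpoonup\alpha$ in $W^{1,\gamma}(\Omega;\mathbb R^\ell)$ for some $\gamma\in[1,\infty)$. Put $p_k=Eu_k-e_k$ and $p=Eu-e$. Then
$$\int_\Omega H(x,\alpha,p)\le\liminf_{k\to\infty}\int_\Omega H(x,\alpha_k,p_k).$$
More generally, it suffices that $\alpha_k$ are Borel maps converging in capacity to a quasicontinuous Borel map $\alpha$, in the sense of Section 2.

Weak convergence in $W^{1,1}$ cannot be relaxed to boundedness in $W^{1,1}$ together with $L^1$ convergence. On $(-1,1)^n$, a counterexample is $\alpha_k=\min\{1,k|x_1|\}$, $u_k=(1_{\{x_1>0\}},0,\dots,0)$, $e_k=0$ and $H=(1+|a|)|\xi|$.

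**Theorem 3 (existence).** For all $n\ge2$ and $\gamma\in(1,\infty)$, under the constitutive hypotheses (H1)–(H4) of Section 6, every stable initial state of finite energy starts a globally stable quasistatic evolution. This holds for incomplete and for complete damage.

The full statement is Theorem 6.1. For complete damage, the displacement and both strains are constructed on the unbroken region $\{\alpha(t)>0\}$, which need not be open. This rests on a compactness and semicontinuity theorem that assumes no bound in $BD$ (Theorem 5.2). To our knowledge, the existence of such an evolution with displacements for $\gamma\le n$ is new even in linearised elasticity without plasticity.

**Sources of the methods.** Lemma 3.1 is a weak-type variant of the Korn–Poincaré inequality of [CCF], and uses its slicing idea. We combine it with Whitney extension from a level set of a maximal function, as in Lipschitz truncation [AF], and with De Giorgi's choice of a good layer. Related approximation results for superlinear energies are in [CCI, CCS]. Semicontinuity of the $BV$ total variation on quasi-open sets is due to Lahti [L]. Exceptional sets of small capacity were used for damage in [C21]. Subtracting different rigid motions on different pieces is familiar from compactness in $GSBD$. The time discretisation follows [C16].

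## 2. Preliminaries

In Sections 2–5, $C$ denotes constants depending only on $n$. A *rigid motion* is an affine map with skew gradient. We use the compactness of the embedding $BD(B)\subset L^1(B)$ for a ball $B$ of radius $r$, and the Korn–Poincaré inequality [T]:
$$\min_{b\text{ rigid}}\int_B|u-b|\le Cr\,|Eu|(B).\tag{2.1}$$
We also use the following elementary fact.

**(A)** If an affine map is bounded by $L$ on a subset of $B$ of measure at least $s|B|$, then it is bounded by $C(n,s)L$ on $B$. In particular, rigid motions that converge in measure on a set of positive measure converge to a rigid motion.

Reshetnyak's theorem [AFP, Theorem 2.38] states that $\mu\mapsto\int H(y,\mu)$ is sequentially weakly\* lower semicontinuous on finite measures in an open subset of a Euclidean space, for every integrand $H(y,\xi)$.

### Capacity

The set function $c$ is countably subadditive and has the same null sets as $\mathcal H^{n-1}$. "Quasi everywhere" (q.e.) means outside such a null set. Every set lies in an open set of almost the same capacity. We have $|U|\le Cc(U)^{n/(n-1)}$, and every projection of $U$ onto a hyperplane has measure at most $Cc(U)$. By the Borel–Cantelli argument, a finite measure that vanishes on $\mathcal H^{n-1}$-null sets is uniformly small on sets of small capacity.

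We use three standard notions.

* A function is *quasicontinuous* if it is continuous when restricted to the complements of open sets of arbitrarily small capacity.
* A Borel set $A$ is *quasi-open* if $A\cup U$ is open for open sets $U$ of arbitrarily small capacity.
* $f_k\to f$ *in capacity* if $c(K\cap\{|f_k-f|>t\})\to0$ for every compact subset $K$ of the domain and every $t>0$.

Strict sublevel and superlevel sets of quasicontinuous Borel functions are quasi-open. So are finite intersections of quasi-open sets. By the projection estimate, in each direction almost every line meets a given quasi-open set in an open subset of the line.

A function $f\in W^{1,1}_{\rm loc}$ is quasicontinuous. Quasi every $x$ is a Lebesgue point of $f$ and satisfies $r^{1-n}\int_{B(x,r)}|\nabla f|\to0$ as $r\to0$. For $f\in W^{1,1}(\mathbb R^n)$, the Hardy–Littlewood maximal function satisfies
$$c(\{Mf>t\})\le Ct^{-1}\|\nabla f\|_{L^1}.\tag{2.2}$$
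See [EG, §§2.4, 4.8], and [KKST] for the comparability of $c$ with the Sobolev $1$-capacity. Since $|f|\le Mf$ q.e., the same bound holds for $\{|f|>t\}$. Define
$$Nf(x)=\sup_{r>0}\Big(\frac1{|B(x,r)|}\int_{B(x,r)}|f|+r^{1-n}\int_{B(x,r)}|\nabla f|\Big).$$

**Lemma 2.1.** In (a)–(c), let $f,f_k\in W^{1,1}(\mathbb R^n)$.

(a) $c(\{Nf>t\})\le Ct^{-1}\|\nabla f\|_{L^1}$.

(b) $Nf$ is lower semicontinuous and quasicontinuous. If $f_k\to f$ in $W^{1,1}$, then $Nf_k\to Nf$ in capacity.

(c) $c(\{|f|\ge1\}\cap B(x,r))\le Cr^{n-1}Nf(x)$ for all $x$ and $r$.

(d) If $f_k\rightharpoonup f$ in $W^{1,1}_{\rm loc}(\Omega)$, then $(|f_k-f|-t)^+\to0$ strongly in $W^{1,1}_{\rm loc}(\Omega)$ for every $t>0$, and $f_k\to f$ in capacity.

*Proof.* (a) Use (2.2) for the first term in $N$ and the $5r$-covering lemma for the second.

(b) $Nf$ is a supremum of continuous functions. The operator $N$ is sublinear and commutes with translations, and $Nf\le\|f\|_\infty+C\|\nabla f\|_{L^n}$. Hence $Nf$ is continuous for $f\in C_c^\infty$. The remaining claims follow from (a), sublinearity and density.

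(c) Apply (2.2) to $\chi f$, where $\chi$ is a cut-off between $B(x,r)$ and $B(x,2r)$.

(d) Locally, $f_k\to f$ in $L^1$ and the gradients are equi-integrable. So the integral of $|\nabla(f_k-f)|$ over $\{|f_k-f|>t\}$ tends to zero on compact sets. This is the first claim. The second follows from it by a cut-off and (2.2). ∎

### Bounded deformation on a quasi-open set

For a unit vector $\nu$ and $y\in\nu^\perp$, put $A^\nu_y=\{t:y+t\nu\in A\}$ and $u^\nu_y(t)=u(y+t\nu)\cdot\nu$.

Let $A$ be quasi-open. A measurable $u:A\to\mathbb R^n$ belongs to $\mathcal{BD}(A)$ if there is a finite $\mathbb M$-valued measure $Eu$ on $A$ such that, for every $\nu$,

* $u^\nu_y\in BV_{\rm loc}(A^\nu_y)$ for a.e. $y$, and $\int_{\nu^\perp}|Du^\nu_y|(A^\nu_y)\,dy<\infty$;
* $Eu(Z)\nu\cdot\nu=\int_{\nu^\perp}Du^\nu_y(Z^\nu_y)\,dy$ for all Borel sets $Z\subset A$.

As for any disintegrated measure, it follows that
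$$\int_{\nu^\perp}|Du^\nu_y|(Z^\nu_y)\,dy=|Eu\,\nu\cdot\nu|(Z)\le|Eu|(Z).\tag{2.3}$$
This is the usual slicing description of $BD$ [ACD]. The space $\mathcal{BD}(A)$ is linear, contains the restrictions of $BD$ functions, and is stable under restriction to quasi-open subsets. The measure $Eu$ is determined by $u$ and vanishes on $\mathcal H^{n-1}$-null sets. The definition also gives:

**(Locality)** If $u-v$ is a.e. equal to a rigid motion on a quasi-open set, then $Eu=Ev$ on that set.

Functions are extended by zero outside their domain when necessary.

## 3. Proof of the truncation theorem

Fix $\theta=3^{-n}/4$.

**Lemma 3.1.** There are constants $\eta_1,C_1>0$, depending only on $n$, with the following property. Let $u\in\mathcal{BD}(A)$, let $B$ be a ball of radius $r$, and let $U$ be a Borel set with $B\setminus U\subset A$ and $c(U\cap B)\le\eta_1r^{n-1}$. Then some rigid motion $a$ satisfies
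$$\big|\{x\in B:\ |u-a|>C_1r^{1-n}|Eu|(B\setminus U)\}\big|\le\theta|B|.\tag{3.1}$$

*Proof.* By scaling, let $B$ be the unit ball. Take a Borel representative of $u$. For $L\ge1$, put $\Lambda=L|Eu|(B\setminus U)$ and
$$S=\{(x,z)\in B\times B:\ |(u(x)-u(z))\cdot(x-z)|>2\Lambda\}.$$
Fix $h\neq0$ and let $\nu=h/|h|$. Discard the lines in direction $\nu$ that meet $U\cap B$, and those with $|Du^\nu_y|((B\setminus U)^\nu_y)>\Lambda$. By the projection estimate and (2.3), the discarded $y$ have measure at most $C\eta_1+1/L$.

On almost every other line, the whole chord of $B$ lies in $A\setminus U$, and $u^\nu_y$ has essential oscillation at most $\Lambda$ on it. Hence $(x,x+h)\notin S$ for a.e. $x$ on that line. Integrating in $h$ gives
$$|S|\le C(\eta_1+1/L).$$

Fix small balls $B^0,\dots,B^n\subset B$ such that the simplices with vertices $z_i\in B^i$ are uniformly nondegenerate. Choose the $z_i$ independently and uniformly. With probability at least $1-C|S|$,
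$$(z_i,z_j)\notin S\quad\text{and}\quad|\{x:(x,z_i)\in S\}|\le\frac{\theta|B|}{n+1}\qquad\text{for all }i,j.$$
Fix $\eta_1$ small and $L$ large, so that such points exist.

Let $x\mapsto Gx+b$ be the affine map that agrees with $u$ at the $z_i$. Then $|G(z_i-z_j)\cdot(z_i-z_j)|\le2\Lambda$, and polarisation gives $|G+G^T|\le C\Lambda$. So the rigid motion $a(x)=\frac12(G-G^T)x+b$ satisfies $|u(z_i)-a(z_i)|\le C\Lambda$.

Outside a set of measure $\theta|B|$ we have $(x,z_i)\notin S$ for every $i$. Since $(a(x)-a(z_i))\cdot(x-z_i)=0$, this gives $|(u(x)-a(x))\cdot(x-z_i)|\le C\Lambda$. Taking differences, $|(u(x)-a(x))\cdot(z_i-z_0)|\le C\Lambda$ for all $i$. Therefore $|u(x)-a(x)|\le C\Lambda$. ∎

### A Whitney construction

By Lemma 2.1(c), we can fix $\eta=\eta(n)\in(0,1)$ such that
$$Nf(z)\le\eta\quad\Longrightarrow\quad c(\{|f|\ge1\}\cap B(z,11r))\le\eta_1r^{n-1}\ \text{ for all }r>0.$$
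Let $U$ be Borel and let $f\in W^{1,1}(\mathbb R^n)$ satisfy $f\ge1$ q.e. on $U$. The set $F=\{Nf\le\eta\}$ is closed and nonempty. For $h\ge0$, put $\rho=h+\operatorname{dist}(\cdot,F)$.

Choose a maximal disjoint family of balls $B(x_j,\rho(x_j)/100)$ with $\rho(x_j)>0$. Put $r_j=\rho(x_j)/10$ and $B_j=B(x_j,r_j)$. Since $\rho$ is $1$-Lipschitz, $9r_j\le\rho\le11r_j$ on $B_j$. The balls $\frac14B_j$ cover $\{\rho>0\}$. The balls $B_j$ are locally finite in this set and have overlap at most $C$. Take a partition of unity $\varphi_j\in C_c^\infty(\frac12B_j)$ on $\{\rho>0\}$ with $|\nabla\varphi_j|\le C/r_j$.

Each $B_j$ lies in a ball $B(z,11r_j)$ with $z\in F$. Hence $c(U\cap B_j)\le\eta_1r_j^{n-1}$.

**Lemma 3.2.** Let $u\in\mathcal{BD}(A)$, let $W\subset\{\rho>0\}$ be open, and let $J=\{j:B_j\cap W\ne\emptyset\}$. Suppose that $B_j\setminus U\subset A$ for $j\in J$. Let $a_j$ be any rigid motions satisfying (3.1) on $B_j$, and set $u^h=\sum_{j\in J}\varphi_ja_j$ on $W$. Then
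$$\int_W|Eu^h|\le C\,|Eu|\Big(\bigcup_{j\in J}B_j\setminus U\Big).$$

*Proof.* Put $\Lambda_j=C_1r_j^{1-n}|Eu|(B_j\setminus U)$. Suppose that $x\in W\cap\frac12B_i\cap\frac12B_j$. The ball $B(x,\rho(x)/22)$ lies in $B_i\cap B_j$, and its radius is at least $\max\{r_i,r_j\}/3$. By the choice of $\theta$, we have $|a_i-a_j|\le\Lambda_i+\Lambda_j$ on at least half of it. By (A), $|a_i(x)-a_j(x)|\le C(\Lambda_i+\Lambda_j)$.

Since $\sum_j\nabla\varphi_j=0$ on $W$, we obtain, with $\odot$ the symmetrised tensor product,
$$|Eu^h(x)|=\Big|\sum_j\nabla\varphi_j(x)\odot(a_j-a_i)(x)\Big|\le C\sum_{j\in J}\frac{\Lambda_j}{r_j}1_{B_j}(x).$$
Integrate and use the bounded overlap. ∎

### Proof of Theorem 1

*Step 1: one layer.* We construct $O$ and $v$ with the properties stated for $m=1$, and with the stronger estimate
$$|Ev|(O)\le C|Eu|(O\setminus U).\tag{3.2}$$
Cover $U$ by balls $B(y_i,s_i)$ with $\sum s_i^{n-1}<\varepsilon$, and let $f(x)=\sum_i(2-|x-y_i|/s_i)^+$. Then $f\in W^{1,1}(\mathbb R^n)$, $\|\nabla f\|_{L^1}\le C\varepsilon$, and $f\ge1$ near $U$. So the open set $O=\{Nf>\eta\}$ contains $U$ and has $c(O)<C\varepsilon$. We apply the Whitney construction with $h=0$ and $W=O$.

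We claim that the $a_j$ can be chosen so that
$$\int_{B_j}|a_j|\le C\int_{B_j}|u|,\qquad\int_{B_j}|u-a_j|\le Cr_j|Eu|(B_j).\tag{3.3}$$
Let $t_j=(\theta|B_j|)^{-1}\int_{B_j}|u|$. If $t_j\le\Lambda_j$, then $a_j=0$ satisfies (3.1) by Chebyshev's inequality, and we make this choice. Otherwise $|a_j|\le2t_j$ on a fraction at least $1-2\theta$ of $B_j$. By (A), the first bound holds in both cases.

For the second bound, let $b_j$ be given by (2.1) on $B_j$. By (3.1) and Chebyshev's inequality, $|a_j-b_j|\le Cr_j^{1-n}|Eu|(B_j)$ on half of $B_j$. By (A), a bound of the same form holds on all of $B_j$. This proves (3.3).

By (3.3), the series in
$$v=u+\sum_j\varphi_j(a_j-u)$$
converges absolutely in $BD(\mathbb R^n)$, and $\|v\|_{L^1}\le C\|u\|_{L^1}$. Every term of the series has compact support in $O$. Hence $v-u$ and the measure $Ev-Eu$ are concentrated on $O$. In $O$ we have $v=\sum_j\varphi_ja_j$, so Lemma 3.2 gives (3.2).

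*Step 2: choice of a layer.* Put $O_0=U$. For $i=1,\dots,m$, apply Step 1 to the set $O_{i-1}$ and the original function $u$. This gives $O_i\supset O_{i-1}$ and $v_i$ with
$$c(O_i)<C^i\varepsilon,\qquad |Ev_i|(O_i)\le C|Eu|(O_i\setminus O_{i-1}).$$
The $m$ layers $O_i\setminus O_{i-1}$ are disjoint subsets of $\mathbb R^n\setminus U$. Choose $i$ so that its layer has the least $|Eu|$-measure, and take $O=O_i$, $v=v_i$. ∎

## 4. Proof of Theorem 2

By Lemma 2.1(d), it suffices to prove the general statement. Pass to a subsequence along which the liminf is a limit. Fix an open set $W\Subset\Omega$.

By the Borel–Cantelli argument, a further subsequence has the following property. For every $\varepsilon>0$ there is an open set $U$ with $c(U)<\varepsilon$ such that $\alpha$ is continuous on $\overline W\setminus U$ and $\alpha_k\to\alpha$ uniformly there.

Let $\chi\in C_c^\infty(\Omega)$ equal $1$ on $W$. The functions $\bar u_k=\chi(u_k-u)$ are bounded in $BD(\mathbb R^n)$ and tend to $0$ in $L^1$. Fix $\delta>0$, and let $C$ be the constant of Theorem 1. First choose $m$ with $\frac Cm\sup_k|E\bar u_k|(\mathbb R^n)\le\delta$. Then choose $\varepsilon$ so small that
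$$|p|(O\cap W)+\sup_k\int_{O\cap W}|e_k-e|\le\delta\qquad\text{for all open $O$ with }c(O)<C^m\varepsilon.$$
This is possible because $p$ vanishes on $\mathcal H^{n-1}$-null sets and $(e_k)$ is equi-integrable. Let $U$ correspond to this $\varepsilon$.

Theorem 1, applied to $\bar u_k$ and $U$, gives $O_k$ and $v_k$. The $v_k$ are bounded in $BD$ and tend to $0$ in $L^1$, so $Ev_k\overset*\rightharpoonup0$. Thus, in $W$,
$$\tilde p_k:=p+Ev_k-(e_k-e)\overset*\rightharpoonup p .$$
Moreover $\tilde p_k=p_k$ on $W\setminus O_k$, and $|\tilde p_k|(W\cap O_k)\le2\delta$. Along a subsequence, therefore,
$$q_k:=p_k\llcorner(W\setminus O_k)\overset*\rightharpoonup q^\delta\ \text{ in }W,\qquad|q^\delta-p|(W)\le2\delta .$$

Since $U$ is open, $q^\delta$ is concentrated on $W\setminus U$, as are all the $q_k$. On that set $\alpha$ is continuous and $\alpha_k\to\alpha$ uniformly. So the push-forwards of $q_k$ under $x\mapsto(x,\alpha_k(x))$ converge weakly\* in $W\times\mathbb R^\ell$ to the push-forward of $q^\delta$ under $x\mapsto(x,\alpha(x))$. These maps are injective, so they preserve polar decompositions. Reshetnyak's theorem gives
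$$\int_WH(x,\alpha,q^\delta)\le\liminf_k\int_WH(x,\alpha_k,q_k)\le\lim_k\int_\Omega H(x,\alpha_k,p_k).$$

Now let $\delta=\delta_i=2^{-i}$. With respect to the finite measure $|p|+\sum_i|q^{\delta_i}-p|$, the densities of $q^{\delta_i}$ converge a.e. to that of $p$. By Fatou's lemma, the last inequality holds with $p$ in place of $q^\delta$. Finally let $W\uparrow\Omega$. ∎

## 5. Compactness and semicontinuity without coercivity

Let $\Omega'$ be bounded and open. A *weight* is a function $\zeta\in W^{1,1}(\Omega';[0,1])$. Let $X_\zeta$ be the linear space of triples $z=(u,e,p)$ on $\{\zeta>0\}$ such that, for every $\delta>0$,
$$u\in\mathcal{BD}(\{\zeta>\delta\}),\qquad e\in L^2(\{\zeta>\delta\};\mathbb M),\qquad p=Eu-e\ \text{ on }\{\zeta>\delta\}.$$

Throughout this section, $\zeta_k\rightharpoonup\zeta$ are weights converging weakly in $W^{1,1}$. A sequence $z_k\in X_{\zeta_k}$ is *bounded* if
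$$\sup_k\big(\|e_k\|_{L^2(\{\zeta_k>\delta\})}+|p_k|(\{\zeta_k>\delta\})\big)<\infty\qquad\text{for every }\delta>0.$$
It *converges to $z\in X_\zeta$ relative to $(\zeta_k)$* if it is bounded and the following two conditions hold.

1. $\psi(\zeta_k)e_k\rightharpoonup\psi(\zeta)e$ in $L^2(\Omega')$ for every $\psi\in C([0,1])$ that vanishes near $0$.
2. The set $\{\zeta>0\}$ is covered q.e. by countably many quasi-open subsets, on each of which $u_k-b_k\to u$ in measure. Here the $b_k$ are rigid motions that may depend on the subset.

This convergence is linear. It is also stable under restriction: if $\zeta_k'\le\zeta_k$ and $\zeta_k'\rightharpoonup\zeta'$, the restricted triples converge relative to $(\zeta_k')$. To check condition 1, write $\psi(\zeta'_k)=\psi(\zeta'_k)\tilde\psi(\zeta_k)$, where $\tilde\psi$ vanishes near $0$ and equals $1$ on $[\min\operatorname{supp}\psi,1]$.

**Lemma 5.1 (patches).** The set $\{\zeta>0\}$ is covered q.e. by countably many quasi-open sets $P$, called *patches*. Each patch comes with a ball $B\Subset\Omega'$, a number $\delta>0$, and quasicontinuous functions $g_k\to g$ in capacity, with these properties:

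* $P=B\cap\{g<\eta\}\subset\{\zeta>\delta\}$ and $P_k:=B\cap\{g_k<\eta\}\subset\{\zeta_k>\delta\}$, where the inclusions hold q.e.;
* for every $u\in\mathcal{BD}(\{\zeta_k>\delta\})$ there is $v\in BD(B)$ with $v=u$ a.e. on $P_k$ and $|Ev|(B)\le C|Eu|(\{\zeta_k>\delta\})$.

*Proof.* Take all rational $\delta>0$, and all balls $B$ with rational centre, rational radius $r$, and $3B\Subset\Omega'$. Let $\chi$ be a cut-off between $2B$ and $3B$ with $|\nabla\chi|\le2/r$. Put
$$f=\chi\,(3-\zeta/\delta)^+,\qquad f_k=f+\chi\,(2|\zeta_k-\zeta|/\delta-1)^+,$$
and set $g=\min\{1,Nf\}$, $g_k=\min\{1,Nf_k\}$. By Lemma 2.1, $f_k\to f$ in $W^{1,1}$ and $g_k\to g$ in capacity. Quasi everywhere in $2B$, we have $f\ge1$ where $\zeta\le2\delta$, and $f_k\ge1$ where $\zeta_k\le\delta$. This gives the two inclusions.

*Covering.* For q.e. $x$ with $\zeta(x)>3\delta$, the function $\phi=(3-\zeta/\delta)^+$ satisfies
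$$\omega(s):=s^{-n}\int_{B(x,s)}\phi+s^{1-n}\int_{B(x,s)}|\nabla\phi|\to0\qquad(s\to0).$$
If $x\in B$, then $f$ is supported in $B(x,4r)$, so $Nf(x)\le C\sup_{s\le4r}\omega(s)$. Thus $x\in P$ when $B\ni x$ is small enough.

*Extension.* If $|P_k|=0$, take $v=0$. Otherwise, use the Whitney construction with the function $f_k$ and with
$$A=\{\zeta_k>\delta\},\qquad U=2B\setminus A,\qquad W=B,\qquad 0<h<r.$$
Since $P_k\subset F$, we have $\rho\le3r$ on $B$. So every $B_j$ that meets $B$ has $r_j\le r/3$ and lies in $2B$. Lemma 3.2 gives $u^h\in C^\infty(\overline B)$ with $\int_B|Eu^h|\le C|Eu|(A)$.

Almost every $x\in P_k$ is a point of approximate continuity of $u$ at which $s^{1-n}|Eu|(A\cap B(x,s))\to0$. At such a point $\rho(x)=h$, so the balls $B_j\ni x$ have radius comparable to $h$. Fix $t>0$. For small $h$, both $|u-u(x)|\le t$ and $|u-a_j|\le t$ hold on a common half of each such ball. By (A), $|a_j(x)-u(x)|\le Ct$. Hence $u^h\to u$ a.e. on $P_k$.

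By (2.1) and compactness, there are rigid motions $b^h$ such that $u^h-b^h$ converges weakly\* in $BD(B)$ along a sequence $h\to0$. Since $|P_k|>0$, the $b^h$ converge by (A). So $u^h$ converges along this sequence, and its limit is the required $v$. ∎

**Theorem 5.2.**

(a) Let $z_k\to z$ relative to $(\zeta_k)$. Let $H$ be an integrand, and let $\alpha_k\to\alpha$ in capacity with $\alpha$ quasicontinuous. Then
$$\int_{\{\zeta>0\}}H(x,\alpha,p)\le\liminf_k\int_{\{\zeta_k>0\}}H(x,\alpha_k,p_k).\tag{5.1}$$

(b) Every bounded sequence $z_k\in X_{\zeta_k}$ has a convergent subsequence. If, moreover, $w_k\to w$ in measure on a set $Z$ and $u_k=w_k$ a.e. on $Z\cap\{\zeta_k>0\}$, then the limit can be chosen with $u=w$ a.e. on $Z\cap\{\zeta>0\}$.

*Proof.* Let $(z_k)$ be bounded. For (a), first pass to a subsequence realising the liminf. For each patch $P$, let $v_k^P$ be the extension of $u_k$ from Lemma 5.1. By (2.1) and a diagonal argument, there are rigid motions $b_k^P$ such that, along a subsequence, $v_k^P-b_k^P\overset*\rightharpoonup v^P$ in $BD(B)$ for every patch. Since $|P\setminus P_k|\to0$,
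$$u_k-b_k^P\to v^P\quad\text{in measure on }P.\tag{5.2}$$

*Claim. Suppose that condition 1 holds and that the measures $Ev^P\llcorner P$ agree on overlaps. Define $p=Ev^P-e$ on each patch $P$. Then (5.1) holds.*

We may assume that the right-hand side of (5.1) is a finite limit. We may also assume that the positive measures $\mu_k=H(x,\alpha_k,p_k)\llcorner\{\zeta_k>0\}$ converge weakly\* in $\Omega'$ to some $\mu$.

Fix a patch, and choose $\psi$ vanishing near $0$ with $\psi=1$ on $[\delta,1]$. By locality, $Ev_k^P-\psi(\zeta_k)e_k=p_k$ on $P_k$. We apply Theorem 2 in an open set $W\subset B$, with displacements $v_k^P-b_k^P$, elastic strains $\psi(\zeta_k)e_k$, and coefficients $(\alpha_k,g_k)$. The integrand is $(x,a,s,\xi)\mapsto1_{\{s<\eta\}}H(x,a,\xi)$. This gives
$$\int_{W\cap P}H(x,\alpha,p)\le\liminf_k\mu_k(W)\le\mu(\overline W).$$
Shrinking $W$ to a compact set $K\subset P$, we get $\int_KH(x,\alpha,p)\le\mu(K)$. By inner regularity of $|p|\llcorner P$ and monotone convergence, the same holds for all Borel subsets of $P$. Now split $\{\zeta>0\}$ q.e. into disjoint Borel subsets of patches and sum. Since $\mu(\Omega')\le\lim_k\mu_k(\Omega')$, the claim follows.

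*Proof of (a).* Let $A$ be one of the sets in condition 2. By (5.2) and (A), $u-v^P$ is a.e. a rigid motion on $A\cap P$. By locality, $Eu=Ev^P$ there. Hence $Eu=Ev^P$ on all of $P$, and the claim applies.

*Proof of (b).* Take continuous functions $\psi_i$ that vanish near $0$ and equal $1$ on $[1/i,1]$. Along a subsequence, $\psi_i(\zeta_k)e_k\rightharpoonup e^i$ in $L^2$ for every $i$. If $\psi$ is supported in $[1/i,1]$, then
$$\psi(\zeta_k)e_k=\psi(\zeta_k)\psi_i(\zeta_k)e_k\rightharpoonup\psi(\zeta)e^i.$$
So setting $e=e^i$ on $\{\zeta>1/i\}$ is consistent, and condition 1 holds.

Call two patches equivalent if $b_k^P-b_k^{P'}$ converges. In each class, replace all the sequences $b_k^P$ by one of them. If these sequences themselves converge, replace them by $0$. This changes each $v^P$ only by a rigid motion.

If $|P\cap P'|>0$, the two patches are equivalent by (5.2) and (A), so now $v^P=v^{P'}$ a.e. on $P\cap P'$. Hence there is a function $u$ on $\{\zeta>0\}$ that equals $v^P$ a.e. on each $P$, and condition 2 holds. By locality, the measures $Ev^P$ agree on overlaps.

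Apply the claim with $\alpha_k=\zeta_k$ and $H=1_{\{a>\delta\}}|\xi|$, for any $\delta>0$. It shows that the measure obtained by gluing the $Ev^P$ has finite variation on $A=\{\zeta>\delta\}$. In each direction, almost every slice of $A$ is covered by the open slices of the patches. So $u^\nu_y\in BV_{\rm loc}(A^\nu_y)$, and summing the slicing formulas over disjoint pieces of patches shows that $u\in\mathcal{BD}(A)$. Thus $z\in X_\zeta$.

Finally, suppose that $|P\cap Z|>0$. By (5.2) and (A), the original sequence $b_k^P$ converges, so it was replaced by $0$. Then (5.2) gives $u=w$ a.e. on $P\cap Z$. ∎

## 6. Quasistatic evolution

### The model

Let $\Omega$ be a bounded connected Lipschitz domain. Let $\Omega'\supset\Omega$ be a bounded open set, and let $\Gamma=\Omega'\cap\partial\Omega\neq\emptyset$ be the Dirichlet boundary. Fix $\gamma\in(1,\infty)$, $\kappa>0$ and $\lambda\in[0,1]$. We assume the following.

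**(H1)** For $a\in[0,1]$, $\mathbb C(a)$ is a symmetric nonnegative operator on $\mathbb M$, continuous and nondecreasing in $a$. The function $d:[0,1]\to[0,\infty)$ is continuous.

**(H2)** $H(a,\xi)$ is an integrand on $[0,1]\times\mathbb M$, nondecreasing in $a$.

**(H3)** For $a>0$, $\mathbb C(a)$ is positive definite and $H(a,\xi)>0$ for $\xi\ne0$. At $a=0$, one of two cases holds.

* **(I), incomplete damage.** The same positivity holds at $a=0$.
* **(C), complete damage.** $H(0,\cdot)=0$. In addition, $\mathbb C(0)=0$ or $\sup_{|\xi|=1}H(a,\xi)\to0$ as $a\to0$.

**(H4)** If $\lambda>0$, there is an integrand $G(a,b,\xi)$, defined for $0\le b\le a\le1$, with $H(a,\xi)=H(b,\xi)+G(a,b,\xi)$.

These integrands are extended to all parameter values by nearest-point projection. Hypotheses (H2) and (H4) hold for $H=V(a)H_0(\xi)$, where $V\ge0$ is continuous and nondecreasing and $H_0$ is any integrand. The value $+\infty$ encodes constraints such as $\operatorname{tr}p=0$. So the von Mises, Tresca and Drucker–Prager criteria are all allowed. Taking $H_0=+\infty$ away from $0$ gives elasticity with damage.

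A *damage state* is a function $\alpha\in W^{1,\gamma}(\Omega;[0,1])$. We extend damage states to $\Omega'$ by a fixed bounded linear operator that preserves order and the range $[0,1]$. Local reflections and a partition of unity give such an operator. Put $\hat\alpha=1$ in case (I) and $\hat\alpha=\alpha$ in case (C). For $w\in H^1(\mathbb R^n;\mathbb R^n)$, the admissible triples are
$$\mathcal A(\alpha,w)=\{(u,e,p)\in X_{\hat\alpha}:\ u=w,\ e=Ew\ \text{ a.e. on }\{\hat\alpha>0\}\setminus\overline\Omega\}.$$
By locality, $p$ is concentrated on $\Omega\cup\Gamma$.

In case (I) this is the classical admissible set of perfect plasticity. Indeed, the construction in Lemma 5.1 with $\zeta_k=\zeta=1$ and $\delta=1/3$ has $P_k=B$, so $u\in BD_{\rm loc}(\Omega')$. Since $Eu$ is finite and $\Omega$ is Lipschitz, $u\in BD(\Omega)$, and $p=(w-u)\odot\mathbf n\,\mathcal H^{n-1}$ on $\Gamma$, with $\mathbf n$ the outer normal [T, Chapter II]. In case (C), the same kinematics is imposed on the unbroken region.

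Set $\mathbb C_\alpha=1_{\{\hat\alpha>0\}}\mathbb C(\alpha)$. The stress is $\sigma=\mathbb C_\alpha e$ on $\Omega$. Define
$$\mathcal E(\alpha,e)=\int_\Omega\Big(\tfrac12\mathbb C_\alpha e:e+d(\alpha)+\kappa|\nabla\alpha|^\gamma\Big)dx,\qquad\mathcal H(\alpha,p)=\int_{\{\hat\alpha>0\}}H(\alpha,p).$$
By (H1)–(H3), for each $\delta>0$ there is $c_\delta>0$ with
$$\mathcal E(\alpha,e)\ge c_\delta\|e\|^2_{L^2(\Omega\cap\{\hat\alpha>\delta\})},\qquad\mathcal H(\alpha,p)\ge c_\delta|p|(\{\hat\alpha>\delta\}).\tag{6.1}$$

For an evolution with $\alpha$ nonincreasing in time, and a damage state $\beta\le\alpha(t)$, put
$$\mathcal V(t)=\sup\sum_j\mathcal H\big(\alpha(s_j),p(s_j)-p(s_{j-1})\big),\qquad\mathcal W(\beta;t)=\sup\sum_j\mathcal H\big(\beta,p(s_j)-p(s_{j-1})\big).$$
The suprema are over partitions $0=s_0<\dots<s_J=t$. Both sums increase under refinement, and $\mathcal W(\alpha(t);t)\le\mathcal V(t)$. The quantity $\mathcal V$ is the plastic dissipation. The quantity $\mathcal W$ is the cumulated plastic strain, weighted by the yield stress at damage $\beta$.

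**Theorem 6.1.** Assume (H1)–(H4), and let $w\in W^{1,1}(0,T;H^1(\mathbb R^n;\mathbb R^n))$. Let $\alpha_0$ be a damage state and let $z_0=(u_0,e_0,p_0)\in\mathcal A(\alpha_0,w(0))$. Suppose that $\mathcal E(\alpha_0,e_0)<\infty$ and that $(\alpha_0,z_0)$ satisfies (S) below at $t=0$, where $\mathcal W=0$.

Then there are damage states $\alpha(t)$, nonincreasing in $t$, and triples $z(t)=(u(t),e(t),p(t))\in\mathcal A(\alpha(t),w(t))$, with initial value $(\alpha_0,z_0)$, such that $\sigma:[0,T]\to L^2(\Omega;\mathbb M)$ is bounded and measurable and the following hold for every $t\in[0,T]$.

**(S) Global stability.** For every damage state $\beta\le\alpha(t)$ and every $(u',e',p')\in\mathcal A(\beta,w(t))$,
$$\mathcal E(\alpha(t),e(t))+\lambda\mathcal W(\alpha(t);t)\le\mathcal E(\beta,e')+\lambda\mathcal W(\beta;t)+\mathcal H(\beta,p'-p(t)).$$

**(E) Energy balance.**
$$\Phi(t):=\mathcal E(\alpha(t),e(t))+\lambda\mathcal W(\alpha(t);t)+(1-\lambda)\mathcal V(t)=\mathcal E(\alpha_0,e_0)+\int_0^t\langle\sigma,E\dot w\rangle_{L^2(\Omega)}\,ds.$$

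This notion of evolution, with the parameter $\lambda$, is that of [C16]. The energy of [AMV] corresponds to $\gamma=2$ and $\lambda=1$. Case (C) includes the laws $\mathbb C(a)=a^2\mathbb C_0$ and $H=a^2H_0$, with no residual stiffness or strength. It also includes constant stiffness with a bounded strength domain that shrinks to zero, as in the elastoplastic variant of the strength-degradation model discussed in [BM]. If $w(0)=0$ and $d$ is minimal at $1$, then $\alpha_0=1$, $z_0=0$ is an admissible initial state.

Condition (S) contains the usual conditions on the stress. Take $\beta=\alpha(t)$. Perturbing $z$ by $s(\varphi,E\varphi,0)$ gives the equilibrium equation $\langle\sigma,E\varphi\rangle=0$ for all $\varphi\in H^1(\Omega';\mathbb R^n)$ that vanish outside $\Omega$. Perturbing by $s(0,-\phi,\phi)$ and letting $s\downarrow0$ gives the stress constraint
$$\int_\Omega\sigma:\phi\,dx\le\int_\Omega H(\alpha,\phi)\,dx\qquad\text{for all }\phi\in L^\infty(\Omega;\mathbb M).\tag{6.2}$$

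### Proof of Theorem 6.1

From now on, constants may depend on the data. We use the following observation several times.

**(B)** Let $\alpha_k\rightharpoonup\alpha$, let $z_k\to z$ relative to $(\hat\alpha_k)$, and put $\Sigma=\Omega\cap\{\hat\alpha>0\}$. Let $L_k$ be uniformly bounded fields of operators on $\mathbb M$ that converge in measure on $\Sigma$ to $L$. If $L_ke_k$ is bounded in $L^2(\Sigma)$, then $L_ke_k\rightharpoonup Le$ in $L^2(\Sigma)$.

Indeed, by condition 1, any weak cluster point $f$ satisfies $\psi(\hat\alpha)f=\psi(\hat\alpha)Le$ for every $\psi$ vanishing near $0$. Taking $L_k=\mathbb C_{\alpha_k}^{1/2}$ shows that $\mathcal E$ is lower semicontinuous under this convergence.

**Step 1: incremental problems.** Fix $k$ and put $t^i=iT/k$. Start from $(\alpha^0,z^0)=(\alpha_0,z_0)$, and write $\mathcal W^i(\beta)=\sum_{j=1}^i\mathcal H(\beta,p^j-p^{j-1})$. Let $(\alpha^i,z^i)$ minimise
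$$\mathcal E(\beta,e')+\lambda\mathcal W^{i-1}(\beta)+\mathcal H(\beta,p'-p^{i-1})\tag{6.3}$$
over $\beta\le\alpha^{i-1}$ and $z'\in\mathcal A(\beta,w(t^i))$.

A minimiser exists. With $\Delta w=w(t^i)-w(t^{i-1})$, the competitor
$$\big(\alpha^{i-1},\ z^{i-1}+(\Delta w,E\Delta w,0)\big)\tag{6.4}$$
has finite cost, by induction on $i$. Along a minimising sequence, the damage states are bounded in $W^{1,\gamma}$ and the triples are bounded by (6.1). Theorem 5.2(b) gives an admissible limit. Theorem 5.2(a) and (B) give lower semicontinuity of every term in (6.3).

For $\beta\le\alpha^i$ and $z'\in\mathcal A(\beta,w(t^i))$, subadditivity and monotonicity of $H$ give
$$\mathcal H(\beta,p'-p^{i-1})\le\mathcal H(\beta,p'-p^i)+\lambda\mathcal H(\beta,p^i-p^{i-1})+(1-\lambda)\mathcal H(\alpha^i,p^i-p^{i-1}).$$
Minimality therefore implies the discrete stability inequality
$$\mathcal E(\alpha^i,e^i)+\lambda\mathcal W^i(\alpha^i)\le\mathcal E(\beta,e')+\lambda\mathcal W^i(\beta)+\mathcal H(\beta,p'-p^i).\tag{6.5}$$
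For $i=0$ this holds by assumption. In particular, the discrete stresses satisfy (6.2).

Let $\alpha_k,z_k,w_k$ take the values $\alpha^i,z^i,w(t^i)$ on $[t^i,t^{i+1})$. Define $\sigma_k,\mathcal V_k,\mathcal W_k,\Phi_k$ from them as above. On that interval,
$$\mathcal W_k(\beta;t)=\mathcal W^i(\beta),\qquad\mathcal V_k(t)=\sum_{j=1}^i\mathcal H(\alpha^j,p^j-p^{j-1}).$$
Comparing with (6.4), expanding the quadratic term and summing, we obtain
$$\Phi_k(t)\le\mathcal E(\alpha_0,e_0)+\int_0^{t^i}\langle\sigma_k,E\dot w\rangle\,ds+\varepsilon_k\qquad\text{for }t\in[t^i,t^{i+1}),\tag{6.6}$$
where $\varepsilon_k=C\sum_j\|Ew(t^j)-Ew(t^{j-1})\|_{L^2}^2\to0$. Since $\|\sigma_k(t)\|_{L^2}^2\le C\Phi_k(t)$, it follows that
$$\mathcal E(\alpha_k(t),e_k(t))+\mathcal W_k(\alpha_k(t);t)\le\Phi_k(t)\le C.\tag{6.7}$$
By (6.1), for each $t$ the sequence $z_k(t)$ is bounded in the sense of Section 5.

**Step 2: selection of the limit.** The maps $\alpha_k$ are monotone in time and uniformly bounded in $W^{1,\gamma}$. By Helly's selection theorem, along a subsequence, $\alpha_k(t)\rightharpoonup\alpha(t)$ for every $t$. The limit is nonincreasing, and it is continuous in $L^1$ outside a countable set of times.

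For rational $\tau\in(0,T)$, the functions $t\mapsto\mathcal W_k(\alpha_k(\tau);t)$ on $[0,\tau]$ are nondecreasing, and bounded by (6.7). We may assume that they converge pointwise to functions $f^\tau$. Let $\mathcal T$ be a countable dense subset of $[0,T]$ that contains $0$, $T$, and all discontinuity times of $\alpha$ and of the $f^\tau$.

By Theorem 5.2(b) and a diagonal argument, we may assume that, for all $t\in\mathcal T$,
$$z_k(t)\to z(t)\in\mathcal A(\alpha(t),w(t))\quad\text{relative to }(\hat\alpha_k(t)),$$
with $z(0)=z_0$. For $t\notin\mathcal T$, let $z(t)$ be any admissible cluster point of $z_k(t)$.

We show that, for $t\notin\mathcal T$, all cluster points have the same plastic strain. Let $\tilde p$ be the plastic strain of one of them. Take $s<t<\tau$ with $s\in\mathcal T$ and $\tau$ rational. Theorem 5.2(a), applied relative to $(\hat\alpha_k(\tau))$, gives
$$\mathcal H(\alpha(\tau),\tilde p-p(s))\le f^\tau(t)-f^\tau(s).$$
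Let $s\uparrow t$. By (6.1), $\tilde p$ is the limit in total variation of $p(s)$ on each set $\{\hat\alpha(\tau)>\delta\}$. As $\tau\downarrow t$, we have $\alpha(\tau)\rightharpoonup\alpha(t)$ in $W^{1,\gamma}$, hence in capacity. So countably many of these sets cover $\{\hat\alpha(t)>0\}$ q.e., and $\tilde p=p(t)$.

Consequently, given finitely many times $s_j$, every subsequence has a further subsequence along which all the $z_k(s_j)$ converge, with plastic strains $p(s_j)$. Apply Theorem 5.2(a) to each term of a partition sum and take the supremum. This gives
$$\mathcal V(t)\le\liminf_k\mathcal V_k(t),\qquad\mathcal W(\alpha(t);t)\le\liminf_k\mathcal W_k(\alpha_k(t);t)\le C.\tag{6.8}$$

**Step 3: stability.** Fix $t$ and omit it from the notation. Let $z$ be any admissible cluster point of $z_k(t)$ with plastic strain $p=p(t)$, and work along a subsequence converging to it. Let $(\beta,z')$ be a competitor for which the right-hand side of (S) is finite. Put
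$$\beta_k=\min\{\beta,\alpha_k\}\ \text{ in }\Omega,\qquad z_k'=z_k+z'-z.$$
Then $\beta_k\rightharpoonup\beta$. Since $\beta_k\le\alpha_k$ and $\beta_k\le\beta\le\alpha$, we have $z_k'\in\mathcal A(\beta_k,w_k)$. By (6.5) and the monotonicity of $H$,
$$0\le\big[\mathcal E(\beta_k,e_k')-\mathcal E(\alpha_k,e_k)\big]-\lambda\big[\mathcal W_k(\alpha_k)-\mathcal W_k(\beta_k)\big]+\mathcal H(\beta,p'-p).\tag{6.9}$$
We bound the upper limit of each term. The terms containing $d$ converge.

*Gradient terms.* We have
$$\int_\Omega\big(|\nabla\beta_k|^\gamma-|\nabla\alpha_k|^\gamma\big)=\int_\Omega\big(|\nabla\beta|^\gamma-|\nabla\max\{\beta,\alpha_k\}|^\gamma\big).$$
Since $\max\{\beta,\alpha_k\}\rightharpoonup\alpha$, the upper limit is at most $\int_\Omega(|\nabla\beta|^\gamma-|\nabla\alpha|^\gamma)$.

*Elastic terms.* With $\phi=e'-e$, twice their difference equals
$$-\int_\Omega(\mathbb C_{\alpha_k}-\mathbb C_{\beta_k})e_k:e_k+2\int_\Omega\mathbb C_{\beta_k}e_k:\phi+\int_\Omega\mathbb C_{\beta_k}\phi:\phi.$$
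Because $\beta_k\le\beta$, we have $\mathbb C_{\beta_k}\le\mathbb C_\beta$ and $\mathbb C_{\beta_k}\to\mathbb C_\beta$ in measure on all of $\Omega$. By dominated convergence, $\mathbb C_{\beta_k}^{1/2}\phi\to\mathbb C_\beta^{1/2}\phi$ in $L^2$. These functions vanish outside $\Sigma$.

By (B) with $L_k=\mathbb C_{\beta_k}^{1/2}$, the last two integrals converge. By (B) with $L_k=(\mathbb C_{\alpha_k}-\mathbb C_{\beta_k})^{1/2}$, the first integral is lower semicontinuous. So the upper limit of the whole expression is at most $\int_\Omega(\mathbb C_\beta e':e'-\mathbb C_\alpha e:e)$.

*History terms, when $\lambda>0$.* The partition sums for $H(\alpha,\cdot)$, $H(\beta,\cdot)$ and $G(\alpha,\beta,\cdot)$ all increase under refinement, and they are bounded by (6.8). So (H4) gives
$$\mathcal W(\alpha)-\mathcal W(\beta)=\sup\sum_j\int_{\{\hat\alpha>0\}}G\big(\alpha,\beta,p(s_j)-p(s_{j-1})\big).$$
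In case (C) this uses $H(0,\cdot)=0$. The same identity holds at level $k$. The argument for (6.8), now with coefficients $(\alpha_k,\beta_k)$, yields
$$\mathcal W(\alpha)-\mathcal W(\beta)\le\liminf_k\big[\mathcal W_k(\alpha_k)-\mathcal W_k(\beta_k)\big].$$

Inserting these bounds in (6.9) proves (S) for $z$.

**Step 4: convergence of the stresses.** For $t\notin\mathcal T$, any two admissible cluster points of $z_k(t)$ have the same plastic strain, and both satisfy (S). Test (S) for each of them with their midpoint and $\beta=\alpha(t)$. By strict convexity, their elastic strains coincide.

Hence, for every $t$ and along the whole sequence, (B) gives
$$\mathcal E(\alpha(t),e(t))\le\liminf_k\mathcal E(\alpha_k(t),e_k(t)),\tag{6.10}$$
and $\sigma_k(t)\rightharpoonup\sigma(t)$ in $L^2(\Omega\cap\{\hat\alpha(t)>0\})$.

In case (C) it remains to consider $Z=\Omega\cap\{\alpha(t)=0\}$, on which $\alpha_k(t)\to0$ in measure. If $\mathbb C(0)=0$, then (6.7) gives
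$$\|\sigma_k(t)\|_{L^1(Z)}\le C\|\mathbb C(\alpha_k(t))^{1/2}\|_{L^2(Z)}\to0.$$
Otherwise, (6.2) gives $|\sigma_k(t)|\le\sup_{|\xi|=1}H(\alpha_k(t),\xi)$ a.e., and the right-hand side tends to $0$ in measure on $Z$.

Since $\sigma_k(t)$ is bounded in $L^2$, we conclude in every case that $\sigma_k(t)\rightharpoonup\sigma(t)$ in $L^2(\Omega)$ for all $t$. So $\sigma$ is bounded and, by Pettis' theorem, measurable.

**Step 5: energy balance.** By (6.6), (6.8), (6.10) and dominated convergence,
$$\Phi(t)\le\Phi(0)+\int_0^t\langle\sigma,E\dot w\rangle\,ds.$$

For the reverse inequality, let $s<s'$ and $\Delta w=w(s')-w(s)$. Test (S) at time $s$ with $\beta=\alpha(s')$ and $z'=z(s')-(\Delta w,E\Delta w,0)$. With $h=\mathcal H(\alpha(s'),p(s')-p(s))$, the definitions give
$$\mathcal W(\alpha(s');s)+h\le\mathcal W(\alpha(s');s'),\qquad\mathcal V(s)+h\le\mathcal V(s').$$
Therefore
$$\Phi(s')-\Phi(s)\ge\int_s^{s'}\langle\sigma(s'),E\dot w(r)\rangle\,dr-C\|E\Delta w\|_{L^2}^2.\tag{6.11}$$

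Every Bochner integrable function on $[0,t]$ is the $L^1$ limit of its right-endpoint step functions along some sequence of partitions with mesh tending to $0$ [DFT, Lemma 4.12]. Choose such partitions for $\sigma$, and sum (6.11) over each of them. Since $\sigma$ is bounded and $w$ is absolutely continuous, in the limit we get
$$\Phi(t)-\Phi(0)\ge\int_0^t\langle\sigma,E\dot w\rangle\,ds.$$
This proves (E), and completes the proof of Theorems 6.1 and 3. ∎

**Scope.** Theorem 6.1 concerns globally stable evolutions driven by boundary displacements. It makes no claim about uniqueness, applied forces, or vanishing-viscosity solutions.
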